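\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\H}{\mathbb H}
\newcommand{\F}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\M}{\mathcal M^2}
\newcommand{\Ml}{\mathcal M^2_{\rm loc}}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}

\title{Necessary and sufficient conditions for the well-posedness of backward stochastic differential equations driven by a random measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

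\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
\noindent We consider the backward equation
\[
Y_t=\xi+\int_{(t,T]}f(s,Y_{s-},Z_s(\cdot))\,dA_s-\int_{(t,T]}\int_E Z_s(x)\,(\mu-\nu)(ds,dx),\qquad 0\le t\le T,
\]
where the compensator $\nu(dt,dx)=dA_t\,\phi_t(dx)$ of the random measure $\mu$ may have predictable jumps. The equations with Lipschitz constants $L_y,L_z$ and $\Delta A\le a$ are all well posed in the $L^2$ space weighted by the Dol\'eans-Dade exponential of $\beta A$ if and only if
\[
L_y\,a<1\qquad\text{and}\qquad\beta>\frac{2L_y+L_z^2-L_y^2\,a}{(1-L_y\,a)^2}.
\]
A single Lipschitz equation is well posed for some $\beta$ if and only if the maps $y\mapsto y-f(t,y,z)\Delta A_t$ have uniformly Lipschitz inverses. Existence is derived from a theorem valid in any filtration and any dimension. Its only structural hypothesis is one monotonicity inequality: it needs no Lipschitz continuity in either variable and no bound on the jumps of $A$.
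\end{abstract}

\section{Introduction}

Since the work of Pardoux and Peng \cite{PP}, the generator of a backward stochastic differential equation (BSDE) has usually been integrated against a continuous increasing process $A$. If $A$ jumps, Lipschitz continuity no longer guarantees existence, as Confortola, Fuhrman and Jacod showed in \cite[Section 4.3]{CFJ}. Cohen and Elliott \cite{CE12} treated a deterministic $A$, under a condition which amounts to $L_y\Delta A<1$. For a predictable $A$ and a driving random measure, Bandini \cite[Theorem 4.1]{B} obtained existence and uniqueness under
\begin{equation}\label{old}
2L_y^2|\Delta A_t|^2\le1-\eps,
\end{equation}
in a space $\H^2_\beta$ weighted by the Dol\'eans-Dade exponential $\cE^\beta$ of $\beta A$, with $\beta$ large.

Later work extended the theory to general filtrations and stochastic Lipschitz coefficients. It assumes $\alpha^2\Delta A\le\Phi$, where $\alpha$ is built from all the Lipschitz coefficients, including those in the martingale variables. Papapantoleon, Possama\"i and Saplaouras \cite{PPS} need $\Phi<1/(18e)$. Possama\"i and Rodrigues \cite{PR} reach $\Phi<1$, and observe that their theorem does not in general contain that of \cite{B}; related results are in \cite{PST}. All these theorems give sufficient conditions, which require the jumps to be small and the weight to be large enough for a contraction argument.

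In this paper we find the exact conditions. The equations with Lipschitz constants $L_y,L_z$ and $\Delta A\le a$ are all well posed in $\H^2_\beta$ if and only if
\begin{equation}\label{range}
L_y\,a<1\qquad\text{and}\qquad\beta>\beta^*:=\frac{2L_y+L_z^2-L_y^2\,a}{(1-L_y\,a)^2}
\end{equation}
(Theorem \ref{T:range}). For an individual equation the size of the jumps is not the real obstruction. It is well posed for some $\beta$ if and only if the maps $y\mapsto y-f(t,y,z)\Delta A_t$ have uniformly Lipschitz inverses (Theorem \ref{T:crit}). In discrete time, Cohen and Elliott \cite{CE10} characterized unique solvability by the bijectivity of these maps. In the present setting bijectivity is not enough (Remark \ref{R:bij}).

The positive parts of both results come from Theorem \ref{T:main}. It gives existence and uniqueness, in any filtration and dimension, for generators which are continuous in $y$, pathwise integrable at $z=0$, and satisfy
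\begin{equation}\label{Hintro}
2(y-y')\cdot\bar f-\Delta A\,|\bar f|^2\le\frac{\gamma}{1+\gamma\Delta A}\,|y-y'|^2+\|z-z'\|^2,\qquad\bar f=f(t,y,z)-f(t,y',z'),
\end{equation}
for a predictable process $\gamma$. The weight may be $\cE^\gamma$ itself, and the generator may be superlinear in $z$. Inequality \eqref{Hintro} is a backward analogue of the monotonicity condition of Gy\"ongy and Krylov \cite{GK} for forward equations. For Brownian BSDEs which are $\lambda$-monotone in $y$ and $\ell$-Lipschitz in $z$, the sufficient condition $\beta>2\lambda+\ell^2$ goes back to Darling and Pardoux \cite{DP}. With stochastic coefficients, Zhang, Li, Hu and Fan \cite{ZLHF} use $\beta\ge2\lambda+\theta\ell^2$ with $\theta>1$, and discuss $\theta=1$ for scalar linear equations. Corollary \ref{C:mono} includes this endpoint for nonlinear systems. We do not treat $L^p$ data as in \cite{ZLHF}, nor generators depending on $Y_s$ as well as $Y_{s-}$ as in \cite{PR}.

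For the jump measure of a piecewise deterministic Markov process with forced jumps one has $a=1$. Then \eqref{old} requires $L_y<1/\sqrt2$, whereas the exact range is $L_y<1$ and $1+\beta>(1+L_z^2)/(1-L_y)^2$. If $f$ is nonincreasing in $y$, no restriction on $L_y$ is needed.

Section \ref{S:prel} contains the notation. In Section \ref{S:bsde} we define solutions, prove the basic estimates, and solve the equation for bounded data. Section \ref{S:main} is devoted to the three theorems.

\section{Preliminaries}\label{S:prel}

Fix $T\in(0,\infty)$, $d\ge1$, and a space $(\Omega,\F,(\F_t),\P)$ satisfying the usual conditions. The filtration and all processes are extended as constants after $T$. Let $A$ be a finite, nondecreasing, c\`adl\`ag, predictable process with $A_0=0$. The abbreviation ``a.e.'' refers to the $\sigma$-finite measure $\m=\P(d\omega)\,dA_t(\omega)$ on the predictable $\sigma$-field, and $\int_s^t$ means $\int_{(s,t]}$. We use the general theory of processes as in \cite[Chapter I]{JS}. In particular, a c\`adl\`ag predictable process with a deterministic initial value is locally bounded.

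Let $\M$ (resp. $\Ml$) be the space of $\R^d$-valued square integrable (resp. locally square integrable) martingales null at $0$. We write $\langle M\rangle$ for the trace of the predictable bracket. We denote by $\|M\|_t^2$ the predictable density, with respect to $dA$, of the absolutely continuous part of $d\langle M\rangle$. Thus
\[
\|M\|^2dA\le d\langle M\rangle,\qquad\|M+M'\|^2\le2\|M\|^2+2\|M'\|^2\quad\text{a.e.}
\]

A \emph{rate} is a real predictable process $\gamma$ with $\int_0^T|\gamma|\,dA<\infty$ a.s. and $1+\gamma\Delta A>0$. We let $\cE^\gamma=\cE(\int\gamma\,dA)$ be its Dol\'eans-Dade exponential, and we set $\tilde\gamma=\gamma/(1+\gamma\Delta A)$. Both are nondecreasing functions of $\gamma$. The processes $\cE^\gamma$ and $1/\cE^\gamma$ are positive, predictable and locally bounded, and
\begin{equation}\label{dE}
d\cE^\gamma=\tilde\gamma\,\cE^\gamma\,dA,\qquad d(1/\cE^\gamma)=-(\gamma/\cE^\gamma)\,dA.
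\end{equation}

By the \emph{random measure setting} we mean that of \cite{B}. There $d=1$, and $\mu$ is an integer-valued random measure on $\R_+\times E$, with $E$ a Lusin space, having finitely many points in $[0,T]$. The filtration is the completed natural one. The compensator of $\mu$ is $dA_t\,\phi_t(dx)$, with $\phi_t(E)=1$ and $\Delta A\le1$. By \cite[Theorem 5.4]{J75} and \cite[Proposition 3.71]{J79}, every $M\in\Ml$ has the form $\int\!\int Z\,d(\mu-\nu)$, and $d\langle M\rangle=\|M\|^2dA$ with
\begin{equation}\label{Znorm}
\|M\|_t^2=\int_E\Big|Z_t(x)-\Delta A_t\int_EZ_t\,d\phi_t\Big|^2\phi_t(dx)+\Delta A_t(1-\Delta A_t)\Big|\int_EZ_t\,d\phi_t\Big|^2 .
\end{equation}
This is the seminorm in which the generator of \cite{B} is Lipschitz. Hence $f(t,y,Z_t(\cdot))$ can be regarded as a function $f(t,y,M)$ of the martingale. We adopt this point of view, which is in the spirit of \cite{LLQ}. It also covers Brownian terms and orthogonal martingales.

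\section{The backward stochastic differential equation}\label{S:bsde}

A \emph{generator} assigns to each $M\in\Ml$ a predictable function $(\omega,t,y)\mapsto f(t,y,M)\in\R^d$, continuous in $y\in\R^d$, in such a way that
\begin{equation}\label{int}
\int_0^T\sup_{|y|\le r}|f(t,y,0)|\,dA_t<\infty\quad\text{a.s., for every }r>0.
\end{equation}
Given an $\F_T$-measurable $\xi$, the equation reads
\begin{equation}\label{BSDE}
Y_t=\xi+\int_t^Tf(s,Y_{s-},M)\,dA_s-(M_T-M_t),\qquad0\le t\le T.
\end{equation}

\begin{definition}
A \emph{triple} $(Y,h,M)$ consists of a predictable $h$ with $\int_0^T|h|\,dA<\infty$ a.s., of $M\in\Ml$, and of an adapted process $Y=Y_0-\int h\,dA+M$. We write $P=Y_--h\Delta A$; this is the predictable projection of $Y$. A \emph{solution} of \eqref{BSDE} is a pair $(Y,M)$ such that $(Y,f(\cdot,Y_-,M),M)$ is a triple and $Y_T=\xi$.
\end{definition}

Put $Q(y,h)=2y\cdot h-\Delta A\,|h|^2$. Our hypothesis, for a given rate $\gamma$, is the following.
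\begin{itemize}
\item[(H$_\gamma$)] For all $M,M'\in\Ml$, a.e., for all $y,y'\in\R^d$,
\[
Q\big(y-y',f(t,y,M)-f(t,y',M')\big)\le\tilde\gamma_t|y-y'|^2+\|M-M'\|_t^2 .
\]
\end{itemize}
Since $\Delta A\,Q(y,h)=|y|^2-|y-h\Delta A|^2$, on $\{\Delta A>0\}$ we have
\begin{equation}\label{jump}
Q(y,h)\le\tilde\gamma|y|^2+q\iff|y|^2\le(1+\gamma\Delta A)\big(|y-h\Delta A|^2+q\Delta A\big).
\end{equation}

\begin{lemma}\label{L:energy}
Let $(Y,h,M)$ be a triple, $\beta$ a rate, and $\sigma\le\tau\le T$ stopping times. Suppose that $\cE^\beta|Y|^2$ is of class (D) on $[\sigma,\tau]$, and that a.e. on $(\sigma,\tau]$
\[
Q(Y_-,h)\le\tilde\beta|Y_-|^2+\kappa\|M\|^2+g-w,
\]
where $\kappa\in[0,1]$ and $g,w\ge0$ are predictable. Then
\[
\cE^\beta_\sigma|Y_\sigma|^2+\E\Big[\int_\sigma^\tau\cE^\beta\big(w\,dA+(1-\kappa)\,d\langle M\rangle\big)\Big|\F_\sigma\Big]\le\E\Big[\cE^\beta_\tau|Y_\tau|^2+\int_\sigma^\tau\cE^\beta g\,dA\Big|\F_\sigma\Big].
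\]
\end{lemma}

\begin{proof}
It\^o's formula gives $d|Y|^2=-Q(Y_-,h)\,dA+2P\cdot dM+d[M]$ and $d(\cE^\beta|Y|^2)=\cE^\beta d|Y|^2+|Y_-|^2d\cE^\beta$. By \eqref{dE}, the process
\[
\cE^\beta|Y|^2-\int\cE^\beta\Big\{\big(\tilde\beta|Y_-|^2-Q(Y_-,h)\big)dA+d\langle M\rangle\Big\}
\]
is therefore a local martingale. On $(\sigma,\tau]$ the measure in braces dominates $(w-g)\,dA+(1-\kappa)\,d\langle M\rangle$. Stop along a localizing sequence and condition on $\F_\sigma$. Then pass to the limit, using the class (D) property and monotone convergence.
\end{proof}

\begin{lemma}\label{L:pert}
Let $\gamma\le\beta$ be rates, $y,h,e\in\R^d$ and $q\ge0$. At every $(\omega,t)$ where $Q(y,h)\le\tilde\gamma|y|^2+q$, we have
\[
Q(y,h+e)\le\tilde\beta|y|^2+q+\frac{1+\gamma\Delta A}{\beta-\gamma}\,|e|^2 .
\]
If $\beta=\gamma$, the last term is read as $0$ for $e=0$ and as $+\infty$ otherwise.
\end{lemma}

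\begin{proof}
We may assume $\beta>\gamma$. If $\Delta A=0$, this is Young's inequality. Otherwise define $\delta>0$ by $(1+\delta)(1+\gamma\Delta A)=1+\beta\Delta A$, so that $\Delta A/\delta=(1+\gamma\Delta A)/(\beta-\gamma)$. Insert
\[
|y-h\Delta A|^2\le(1+\delta)\big(|y-(h+e)\Delta A|^2+\delta^{-1}|e\Delta A|^2\big)
\]
in \eqref{jump}, and use \eqref{jump} again with $\beta$ in place of $\gamma$.
\end{proof}

For the rest of this section we assume that
\begin{equation}\label{norm}
A_T\le K,\qquad\text{(H$_1$) holds},\qquad|f(t,y,0)|\le\varphi(|y|)\ \text{ a.e.},
\end{equation}
for a constant $K$ and a finite nondecreasing function $\varphi$. The general case will be reduced to this one.

\begin{lemma}\label{L:res}
{\rm(i)} Let $\eps\in(0,1/2]$ and $\theta=\Delta A+\eps1_{\{\Delta A=0\}}$. For each $M$, a.e., the map $y\mapsto y-\theta_tf(t,y,M)$ is a bijection of $\R^d$. Its inverse $G(t,p,M)$ is predictable and satisfies
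\begin{equation}\label{G}
|G(t,p,M)-G(t,p',M')|^2\le(2+K)\big(|p-p'|^2+\theta_t\|M-M'\|_t^2\big).
\end{equation}
In particular, $f(t,\cdot,M)=f(t,\cdot,M')$ a.e. on $\{\|M-M'\|=0\}$.

{\rm(ii)} Let $r\ge1$ and $R\ge8r$. There is a constant $C_R$, depending only on $r,R,K,\varphi$, such that for each $M$ the following holds a.e. If $|y|\le r$, $\eps\in[0,1/2]$, $h=f(t,y+\eps h,M)$ and $|h|\Delta A_t\le2r$, then
\begin{equation}\label{growth}
|h|\le C_R+\|M\|_t^2/R .
\end{equation}
\end{lemma}

\begin{proof}
(i) With $\bar y=y-y'$ and $\bar f=f(t,y,M)-f(t,y',M')$, we have
\[
|\bar y|^2\le(2+K)\big(|\bar y-\theta\bar f|^2+\theta\|M-M'\|^2\big).
\]
On $\{\Delta A>0\}$ this follows from \eqref{jump}. On $\{\Delta A=0\}$ it follows from $|\bar y-\eps\bar f|^2\ge|\bar y|^2-2\eps\,\bar y\cdot\bar f\ge(1-\eps)|\bar y|^2-\eps\|M-M'\|^2$. Taking $M=M'$, we see that the map is injective and has closed range. It is continuous, so its range is also open, by Brouwer's invariance of domain. It is thus onto, and \eqref{G} follows. For a closed ball $B$, the event $G(t,p,M)\in B$ occurs exactly when the infimum of $|y-\theta_tf(t,y,M)-p|$ over a countable dense subset of $B$ is zero. This gives predictability.

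(ii) Suppose $h\ne0$, and put $\varphi_0=\varphi(r+R)$ and $s=R+\eps|h|$. Apply (H$_1$) to $(y+\eps h,M)$ and $(y-Rh/|h|,0)$. The first arguments differ by $sh/|h|$, so
\[
2s(|h|-\varphi_0)\le s^2+2\Delta A(|h|^2+\varphi_0^2)+\|M\|^2\le s^2+4r|h|+2K\varphi_0^2+\|M\|^2 .
\]
Dividing by $s\ge R\ge8r$, we get $2|h|\le2\varphi_0+R+|h|+(2K\varphi_0^2+\|M\|^2)/R$.
\end{proof}

We approximate the equation by a Yosida regularization where $A$ is continuous, and by deleting the small jumps. For $\eps\in[0,1/2]$ let $D_\eps=\{0<\Delta A<\eps\}$. An \emph{$\eps$-solution} is a triple with $Y$ bounded, $M\in\M$, and
\[
h=1_{D_\eps^c}\,f(\cdot,U,M)\quad\text{a.e.},\qquad\text{where }U=Y_-+\eps1_{\{\Delta A=0\}}h .
\]
A $0$-solution is a solution. The next lemma, which will be used twice, replaces the usual Lipschitz estimate in the martingale variable by uniform integrability.

\begin{lemma}\label{L:closure}
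Let $(Y^n,h^n,M^n)$ be $\eps_n$-solutions, with $\eps_n\to0$. Suppose that $|Y^n_-|\le r$ and $|P^n|\le r$ a.e., for a constant $r\ge1$, and that $Y^n_T\to\xi$ in $L^2$. Then $Y^n\to Y$ uniformly in probability and $M^n\to M$ in $\M$, where $(Y,M)$ solves \eqref{BSDE}.
\end{lemma}

\begin{proof}
\emph{Uniform integrability.} Since $|h^n|\Delta A=|Y^n_--P^n|\le2r$, each pair $h^n,M^n$ satisfies \eqref{growth}. Lemma \ref{L:energy} with $\beta=\kappa=0$ and $g=2r|h^n|$ gives
\[
\E\langle M^n\rangle_T\le\E|Y^n_T|^2+2rKC_{8r}+\tfrac14\E\langle M^n\rangle_T .
\]
Hence $C:=\sup_n\E\langle M^n\rangle_T<\infty$. For every predictable set $B$ and every $R\ge8r$ we then have $\int_B|h^n|\,d\m\le C_R\,\m(B)+C/R$. So $(h^n)$ is uniformly integrable for the finite measure $\m$.

\emph{Convergence of $Y^n$.} A bar denotes the difference between the terms of indices $n$ and $j$. Put $\eps=\eps_n\vee\eps_j$, fix $\lambda>0$, and let $B=D_\eps\cup\{|h^n|+|h^j|>\lambda\}$. We bound $Q(\bar Y_-,\bar h)$ in three cases.
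\begin{itemize}
\item On $B$ it is at most $4r|\bar h|$.
\item On $B^c\cap\{\Delta A>0\}$ we have $U^n=Y^n_-$ and $U^j=Y^j_-$, so (H$_1$) applies directly.
\item On $B^c\cap\{\Delta A=0\}$ we have $|\bar U-\bar Y_-|\le\eps\lambda$, so (H$_1$) gives
\[
2\bar Y_-\cdot\bar h\le|\bar U|^2+\|\bar M\|^2+2\eps\lambda^2\le|\bar Y_-|^2+\|\bar M\|^2+\eps(4r\lambda+3\lambda^2).
\]
\end{itemize}
Thus Lemma \ref{L:energy} applies with $\beta=\kappa=1$ and $g=4r|\bar h|1_B+\eps(4r\lambda+3\lambda^2)$. It yields
\[
|\bar Y_t|^2\le e^K\,\E\Big[|\bar Y_T|^2+\int_0^Tg\,dA\,\Big|\,\F_t\Big].
\]
We have $\m(D_\eps)\to0$ as $\eps\to0$. By uniform integrability, $\limsup_{n,j}\int g\,d\m$ therefore tends to $0$ as $\lambda\to\infty$. Doob's maximal inequality shows that $Y^n$ converges uniformly in probability to a c\`adl\`ag adapted process $Y$.

\emph{Convergence of $M^n$.} Lemma \ref{L:energy} with $\beta=\kappa=0$ gives $\E\langle\bar M\rangle_T\le\E|\bar Y_T|^2+2\int|\bar Y_-||\bar h|\,d\m$. The right side tends to $0$, because $\bar Y_-$ is bounded and tends to $0$ in $\m$-measure, while $\bar h$ is uniformly integrable. Let $M$ be the limit of $M^n$ in $\M$.

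\emph{Identification of the limit.} Along a subsequence, $Y^n_-\to Y_-$ and $\|M^n-M\|\to0$ a.e. Fix $(\omega,t)$ outside a null set. By \eqref{growth} the sequence $h^n$ is bounded at this point, so $U^n\to Y_-$. Let $h$ be a cluster point of $h^n$, and take $\theta,G$ from Lemma \ref{L:res}(i) with parameter $1/2$. For large $n$ the point lies outside $D_{\eps_n}$, and then $U^n=G(t,U^n-\theta h^n,M^n)$. By \eqref{G} we get $Y_-=G(t,Y_--\theta h,M)$, that is, $h=f(t,Y_-,M)$. Hence $h^n\to f(\cdot,Y_-,M)$ a.e., and in $L^1(\m)$ by Vitali's theorem. We may now pass to the limit in $Y^n=Y^n_0-\int h^ndA+M^n$.
\end{proof}

\begin{lemma}\label{L:bounded}
Under \eqref{norm}, if $\xi$ is bounded, then \eqref{BSDE} has a solution with $Y$ bounded and $M\in\M$.
\end{lemma}

\begin{proof}
Fix $\eps\in(0,1/2]$, take $\theta,G$ from Lemma \ref{L:res}(i), and put
\[
F(t,p,M)=1_{D_\eps^c}\,\theta_t^{-1}\big(G(t,p,M)-p\big).
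\]
Outside $D_\eps$ we have $\eps\le\theta\le1+K$. So \eqref{G} gives a constant $L$ such that
\[
|F(t,p,M)-F(t,p',M')|^2\le L\big(|p-p'|^2+\|M-M'\|_t^2\big).
\]
Also $F(\cdot,0,0)$ is bounded, since $G(t,-\theta_tf(t,0,0),0)=0$.

\emph{A fixed point.} To $h\in L^2(\m)$ associate the triple with $Y_t=\E[\xi+\int_t^Th\,dA\,|\,\F_t]$. Then $\sup_t|Y_t|\in L^2$ and $M\in\M$. Define $\Phi(h)=F(\cdot,P,M)\in L^2(\m)$. We evaluate $F$ at $P$ rather than at $Y_-$, and this is what makes the size of the jumps irrelevant. Indeed, for a constant $b\ge1$, substituting $Y_-=P+h\Delta A$ gives
\[
\tilde b|Y_-|^2-Q(Y_-,h)=\frac{b|P|^2-2P\cdot h-\Delta A|h|^2}{1+b\Delta A}\ge\frac{|P|^2}{2(1+K)}-\frac2b|h|^2 .
\]
Apply Lemma \ref{L:energy}, with $\kappa=0$, to the difference of the triples associated with $h$ and $h'$. We obtain
\[
\int\cE^b|\Phi(h)-\Phi(h')|^2d\m\le\frac{4(1+K)L}{b}\int\cE^b|h-h'|^2d\m .
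\]
Since $1\le\cE^b\le e^{bK}$, the map $\Phi$ is a contraction for an equivalent norm when $b$ is large. Let $h$ be its fixed point. On $D_\eps$ we have $h=0$. Outside $D_\eps$ we have $G(\cdot,P,M)=P+\theta h=U$, and hence $h=f(\cdot,U,M)$.

\emph{A bound independent of $\eps$.} We claim that, for the constant rate $\beta=4$,
\[
Q(Y_-,h)\le\tilde\beta|Y_-|^2+\|M\|^2+(1+K)\varphi(0)^2 .
\]
This is trivial on $D_\eps$. At the other jumps it follows from (H$_1$) with $y'=0$, $M'=0$, and Lemma \ref{L:pert}. On $\{\Delta A=0\}$, (H$_1$) gives $2U\cdot h\le2|U|^2+\|M\|^2+\varphi(0)^2$, whence
\[
2Y_-\cdot h=2U\cdot h-2\eps|h|^2\le4|Y_-|^2+(4\eps^2-2\eps)|h|^2+\|M\|^2+\varphi(0)^2 .
\]
As $\eps\le1/2$, the claim follows. Lemma \ref{L:energy} now gives $|Y|^2\le e^{4K}(\|\xi\|_\infty^2+K(1+K)\varphi(0)^2)$. The same bound holds for the predictable projection $P$. We have thus constructed $\eps$-solutions to which Lemma \ref{L:closure} applies as $\eps\to0$.
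\end{proof}

\section{Main results}\label{S:main}

We now drop assumption \eqref{norm}.

\begin{theorem}\label{T:main}
Let $f$ be a generator satisfying {\rm(H$_\gamma$)}, and let $\beta\ge\gamma$ be a rate.
\begin{itemize}
\item[\rm(i)] Equation \eqref{BSDE} has at most one solution such that $\cE^\gamma|Y|^2$ is of class (D).
\item[\rm(ii)] Suppose that, with the convention of Lemma \ref{L:pert},
\[
\Xi:=\cE^\beta_T|\xi|^2+\int_0^T\cE^\beta_t\,\frac{1+\gamma_t\Delta A_t}{\beta_t-\gamma_t}\,|f(t,0,0)|^2\,dA_t
\]
is integrable. Then \eqref{BSDE} has a solution such that $\cE^\beta_t|Y_t|^2\le\E[\Xi\,|\,\F_t]$ for all $t$.
\item[\rm(iii)] Let $(Y,M)$ be a solution and $(Y',h',M')$ a triple, with $\cE^\beta|Y|^2$ and $\cE^\beta|Y'|^2$ of class (D). Then
\[
\cE^\beta_t|Y_t-Y'_t|^2\le\E\Big[\cE^\beta_T|\xi-Y'_T|^2+\int_t^T\cE^\beta_s\frac{1+\gamma_s\Delta A_s}{\beta_s-\gamma_s}|f(s,Y'_{s-},M')-h'_s|^2dA_s\Big|\F_t\Big].
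\]
\end{itemize}
\end{theorem}

\begin{remark}
(i) No moment is required of $A$, of $\gamma$, or of the integrals in \eqref{int}. If $f(\cdot,0,0)=0$, one may take $\beta=\gamma$.

(ii) Hypothesis (H$_\gamma$) does not imply linear growth in the martingale variable. Take $d=1$, $A_t=t$, a Brownian motion $W$, $z=d\langle M,W\rangle/dt$, and
\[
f(y,z)=\sup_{u\in\R}\big(uz-\tfrac12u^2y-u^4\big).
\]
For $y>y'$ we have $f(y,z)-f(y',z')\le|z-z'|^2/(2(y-y'))$, so (H$_0$) holds. The equation is thus solvable for every $\xi\in L^2$, although $f(0,z)$ is a positive multiple of $|z|^{4/3}$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T:main}]
Part (iii) follows from (H$_\gamma$), Lemma \ref{L:pert} with $e=f(\cdot,Y'_-,M')-h'$, and Lemma \ref{L:energy} with $\kappa=1$. With $\beta=\gamma$ it shows that two solutions as in (i) have the same $Y$. Their martingales then differ by a predictable local martingale of finite variation, so they coincide. It remains to prove (ii).

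\emph{Normalization.} Let $\psi^r=\sup_{|y|\le r}|f(\cdot,y,0)|$ for $r=1,2,\dots$. By \eqref{int} we can choose $c_r>0$ with $\P(c_r\int_0^T\psi^rdA>2^{-r})\le2^{-r}$. By the Borel--Cantelli lemma, $\alpha=1+|\gamma|+\sum_rc_r\psi^r$ satisfies $\int_0^T\alpha\,dA<\infty$ a.s. Replace $dA,f,\gamma,\beta$ by $\alpha\,dA,f/\alpha,\gamma/\alpha,\beta/\alpha$. Then $\|M\|^2$ becomes $\|M\|^2/\alpha$, while the equation, the weights, $\Xi$ and (H$_\gamma$) are unchanged. After this replacement $\gamma\le1$ and $\psi^r\le1/c_r$. So the last two conditions in \eqref{norm} hold.

\emph{Approximation.} Choose increasing stopping times $\tau_n\le T$, with $\P(\tau_n=T)\to1$, such that $A$, $\cE^\beta$ and $1/\cE^\beta$ are bounded on $[0,\tau_n]$. Let $\xi_n=\xi1_{\{\tau_n=T,\,|\xi|\le n\}}$, which is $\F_{\tau_n}$-measurable. Lemma \ref{L:bounded} gives a bounded solution $(Y^n,M^n)$ for the stopped process $A^{\tau_n}$ and the terminal value $\xi_n$. It satisfies $Y^n=\xi_n$ on $[\tau_n,T]$.

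Let $\Xi_t=\E[\Xi\,|\,\F_t]$. Lemmas \ref{L:pert} and \ref{L:energy}, applied on $[0,\tau_n]$, give the first of the inequalities
\begin{equation}\label{dom}
\cE^\beta|Y^n|^2\le\Xi_\cdot\,,\qquad\cE^\beta_-|Y^n_-|^2\le\Xi_-\,,\qquad\cE^\beta|P^n|^2\le\Xi_-\,.
\end{equation}
The other two follow by taking left limits and predictable projections.

Let $j\ge n$. On $\{\tau_n<T\}$ we have $Y^n_{\tau_n}=0$. On $\{\tau_n=T\}$ we have $|\xi_j-\xi_n|\le|\xi|1_{\{|\xi|>n\}}$. Hence, by Lemma \ref{L:energy} and \eqref{dom}, every stopping time $\sigma\le\tau_n$ satisfies
\begin{equation}\label{cauchy}
\E\big[\cE^\beta_\sigma|Y^j_\sigma-Y^n_\sigma|^2\big]\le\E\big[\cE^\beta_{\tau_n}|Y^j_{\tau_n}-Y^n_{\tau_n}|^2\big]\le\E\big[\Xi\,1_{\{\tau_n<T\}\cup\{|\xi|>n\}}\big].
\end{equation}
The right side tends to $0$ as $n\to\infty$.

\emph{Passage to the limit.} Put $\sigma_k=\tau_k\wedge\inf\{t:\Xi_t>k\}$. These times increase, and $\P(\sigma_k=T)\to1$. Fix $k$. For $n\ge k$, the triples stopped at $\sigma_k$ are $0$-solutions for $A^{\sigma_k}$; here we use the last assertion of Lemma \ref{L:res}(i). By \eqref{dom}, $Y^n_-$ and $P^n$ are bounded on $(0,\sigma_k]$ uniformly in $n$. By \eqref{cauchy}, $Y^n_{\sigma_k}$ converges in $L^2$. Lemma \ref{L:closure} therefore provides a limit which satisfies the equation on $[0,\sigma_k]$. These limits are consistent as $k$ varies, and define a pair $(Y,M)$ on $[0,T]$. Since $\xi_n\to\xi$, this pair solves \eqref{BSDE}. The bound on $Y$ follows from \eqref{dom}.
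\end{proof}

\begin{corollary}\label{C:mono}
Let $\lambda$ and $\ell\ge0$ be predictable, with $\int_0^T(|\lambda|+\ell^2)\,dA<\infty$ a.s. and $\lambda\Delta A<1$. Suppose that, for all $M,M'$, a.e., for all $y,y'$,
\[
(y-y')\cdot\big(f(t,y,M)-f(t,y',M)\big)\le\lambda_t|y-y'|^2,\qquad|f(t,y,M)-f(t,y,M')|\le\ell_t\|M-M'\|_t .
\]
Then Theorem \ref{T:main} applies with $\gamma=(2\lambda+\ell^2-\lambda^2\Delta A)/(1-\lambda\Delta A)^2$.
\end{corollary}

\begin{proof}
Let $\gamma_0=(2\lambda-\lambda^2\Delta A)/(1-\lambda\Delta A)^2$, so that $1+\gamma_0\Delta A=(1-\lambda\Delta A)^{-2}$ and $\gamma=\gamma_0+\ell^2(1+\gamma_0\Delta A)$. Both are rates, because $|\lambda|\Delta A>1/2$ only finitely often on each path. If $y\cdot h\le\lambda|y|^2$, then $|y-h\Delta A|\ge(1-\lambda\Delta A)|y|$. Together with \eqref{jump} this gives
\begin{equation}\label{gamma0}
Q\big(y-y',f(t,y,M)-f(t,y',M)\big)\le\tilde\gamma_0|y-y'|^2,
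\end{equation}
which on $\{\Delta A=0\}$ is just the assumption. Lemma \ref{L:pert} with $e=f(t,y',M)-f(t,y',M')$ yields (H$_\gamma$).
\end{proof}

Note that $\lambda\Delta A$ need not stay away from $1$, and that $\ell^2\Delta A$ is unrestricted.

We turn to the Lipschitz case. From now on $\Delta A\le a$ for a constant $a\ge0$, and $\beta>0$ is constant. We separate the free term and write the generator as $f+e$, where $e$ is a predictable process, $f(\cdot,0,0)=0$, and
\begin{equation}\label{Lip}
|f(t,y,M)-f(t,y',M')|\le L_y|y-y'|+L_z\|M-M'\|_t\quad\text{a.e.}
\end{equation}
Let $L^2_\beta=L^2(\cE^\beta d\m)$, and let $\H^2_\beta$ be the space of pairs $(Y,M)$ with
\[
\|(Y,M)\|^2_{\H^2_\beta}=\|Y_-\|^2_{L^2_\beta}+\E\int_0^T\cE^\beta\,d\langle M\rangle<\infty .
\]
By \eqref{Znorm}, in the random measure setting this is the space used in \cite{B}.

\begin{definition}
Data $(\xi,e)$ are \emph{admissible} if $\|(\xi,e)\|_\beta^2:=\E[\cE^\beta_T|\xi|^2]+\|e\|^2_{L^2_\beta}<\infty$. We say that $f$ is \emph{well posed in $\H^2_\beta$} if, for all admissible data, equation \eqref{BSDE} with generator $f+e$ has exactly one solution in $\H^2_\beta$, and the map $(\xi,e)\mapsto(Y,M)$ is Lipschitz for these norms.
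\end{definition}

\begin{lemma}\label{L:H2}
{\rm(i)} If $(Y,M)\in\H^2_\beta$ is a solution with admissible data, then $\cE^\beta|Y|^2$ is of class (D).

{\rm(ii)} If \eqref{gamma0} holds with a constant $\gamma_0\ge0$, then $f$ is well posed in $\H^2_\beta$ for every $\beta>\gamma_0+L_z^2(1+\gamma_0a)$.
\end{lemma}

\begin{proof}
(i) The drift $h=f(\cdot,Y_-,M)+e$ belongs to $L^2_\beta$, and $M\in\M$. By \eqref{dE},
\begin{equation}\label{tail}
\int_t^T(\cE^\beta)^{-1}dA\le(\beta\,\cE^\beta_t)^{-1}.
\end{equation}
Hence $Y_t=\E[\xi+\int_t^Th\,dA\,|\,\F_t]$, and the Cauchy--Schwarz inequality gives
\[
\cE^\beta_t|Y_t|^2\le2\,\E\Big[\cE^\beta_T|\xi|^2+\beta^{-1}\int_0^T\cE^\beta|h|^2dA\,\Big|\,\F_t\Big].
\]

(ii) Choose $\kappa\in(0,1)$ such that $\gamma:=\gamma_0+\kappa^{-1}L_z^2(1+\gamma_0a)<\beta$. By Lemma \ref{L:pert}, (H$_\gamma$) holds, even with $\kappa\|M-M'\|^2$ in place of $\|M-M'\|^2$. For admissible data, Theorem \ref{T:main} gives a solution with $\cE^\beta|Y|^2$ of class (D). Consider two solutions with this property, denote differences by a bar, and let $\rho=(\gamma+\beta)/2$. A second use of Lemma \ref{L:pert} gives
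\[
Q(\bar Y_-,\bar h)\le\tilde\beta|\bar Y_-|^2+\kappa\|\bar M\|^2+\frac{1+\gamma a}{\rho-\gamma}|\bar e|^2-\frac{\beta-\rho}{(1+\beta a)^2}|\bar Y_-|^2 .
\]
By Lemma \ref{L:energy}, $\|(\bar Y,\bar M)\|_{\H^2_\beta}\le C\|(\bar\xi,\bar e)\|_\beta$. Comparison with the zero solution shows that our solution belongs to $\H^2_\beta$. Uniqueness in $\H^2_\beta$ follows from (i).
\end{proof}

\begin{theorem}\label{T:range}
Fix $L_y,L_z,a\ge0$ and $\beta>0$, and let $\beta^*$ be as in \eqref{range}.
\begin{itemize}
\item[\rm(i)] If $L_ya<1$ and $\beta>\beta^*$, then every $f$ satisfying \eqref{Lip} is well posed in $\H^2_\beta$, for every $A$ with $\Delta A\le a$. If $L_ya<1$ and $\beta=\beta^*$, uniqueness in $\H^2_\beta$ still holds for admissible data.
\end{itemize}
For $a\le1$ these ranges are exact. In the random measure setting there are linear equations with $\Delta A\le a$, satisfying \eqref{Lip} and having admissible data with $e=0$, such that:
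\begin{itemize}
\item[\rm(ii)] there is no solution in $\H^2_\beta$, whenever $L_ya\ge1$, or $L_ya<1$ and $\beta\le\beta^*$;
\item[\rm(iii)] there are infinitely many solutions in $\H^2_\beta$, whenever $L_ya\ge1$, or $L_ya<1$ and $\beta<\beta^*$.
\end{itemize}
\end{theorem}

\begin{remark}
Besides replacing \eqref{old} by $L_ya<1$ and finding the exact range of $\beta$, part (i) removes the factor $1+\sum_t|\Delta A_t|^2$ from the integrability condition imposed on the free term in \cite{B}. For $L_y=0$, the range of \cite{B} is $\beta>2L_z^2$ and the exact range is $\beta>L_z^2$. At $\beta=\beta^*$ and $e=0$, Theorem \ref{T:main} still provides a solution with $\cE^\beta|Y|^2$ of class (D), but by (ii) it may lie outside $\H^2_\beta$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T:range}]
\emph{Part} (i). The function $x\mapsto(2L_y-L_y^2x)/(1-L_yx)^2$ is nondecreasing on $[0,a]$. By the proof of Corollary \ref{C:mono}, \eqref{gamma0} holds with $\gamma_0$ equal to its value at $a$. Since $\gamma_0+L_z^2(1+\gamma_0a)=\beta^*$, Lemma \ref{L:H2}(ii) gives the first assertion. By Lemma \ref{L:pert}, (H$_{\beta^*}$) holds. The second assertion then follows from Lemma \ref{L:H2}(i) and Theorem \ref{T:main}(i).

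\emph{The case $L_ya\ge1$.} We use the example of \cite{CFJ}. Let $\mu$ have a point at time $T$ with probability $a$ and no other point, and let $f=y/a$. The equation forces $\E[\xi\,|\,\F_{T-}]=0$, so there is no solution for $\xi=1$. For $\xi=0$, every $Y=c1_{[0,T)}$, with $M=0$, is a solution. From now on $L_ya<1$.

\emph{A building block.} An \emph{$n$-clock} on an open interval, for $n\le\infty$, is a deterministic nondecreasing function $\Lambda$ which starts from $0$, grows only in that interval, and is finite before its right end. If $a>0$, it is a step function with $n$ jumps of size $a$. If $a=0$, it is continuous with total mass $n$. For any law $\phi$ there is a point process with independent increments and compensator $d\Lambda\,\phi(dx)$; it is of Bernoulli type if $a>0$ and of Poisson type if $a=0$.

Given $s\ge0$, take the marks $0$ and $1$, with
\[
\phi(\{0\})=\frac{s^2}{1+s^2},\qquad\vartheta(0)=-1,\qquad\vartheta(1)=s^2 .
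\]
Then $\int\vartheta\,d\phi=0$ and $\int\vartheta^2d\phi=s^2$. Put $N=\int\!\int\vartheta\,d(\mu-\nu)$. Its exponential $\cE(N)$ is the product of $1+\vartheta(x)$ over the points of $\mu$, so $\E[\cE(N)_t^2]=\cE(s^2\Lambda)_t$. For $\iota\in\{0,1\}$, consider
\begin{equation}\label{linear}
f(y,Z)=L_y\,y+\iota\int\vartheta Z\,d\phi .
\end{equation}
Since $\vartheta$ is centred, \eqref{Znorm} shows that $f$ has Lipschitz constants $L_y$ and $\iota s$. Set
\[
u=\frac{\cE(-L_y\Lambda)}{\cE(\iota s^2\Lambda)},\qquad X=u\,\cE(N),\qquad Z=u\,\cE(N)_-\,\vartheta .
\]
We have $du=-(L_yu_-+\iota s^2u)\,d\Lambda$ and $dX=\cE(N)_-du+u\,d\cE(N)$. Therefore
\[
dX=-f(X_-,Z)\,d\Lambda+\int Z\,d(\mu-\nu).
\]
As $0<u\le u_-$, the seminorm \eqref{Znorm} of $Z$ is at most $s|X_-|$. Finally, $\cE(\beta^*\Lambda)=\cE(L_z^2\Lambda)/\cE(-L_y\Lambda)^2$. Hence
\begin{equation}\label{moment}
\E X_t^2=\frac1{\cE(\beta^*\Lambda)_t}\ \text{ if }(\iota,s)=(1,L_z),\qquad\E X_t^2=\frac{\cE(s^2\Lambda)_t}{\cE(\beta^*\Lambda)_t}\ \text{ if }\iota=L_z=0,
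\end{equation}
and likewise for left limits.

\emph{Part} (iii). Take an $\infty$-clock on $(0,T)$. If $L_z>0$, let $(\iota,s)=(1,L_z)$. If $L_z=0$, let $\iota=0$ and let $s>0$ be small. Stop the point process at the first time $\zeta$ at which the mark is $0$. Then $\zeta<T$ a.s., the stopped measure has finitely many points, and $A=\Lambda^\zeta$. The process $X$ vanishes from $\zeta$ on, so $(X,Z)$ solves the equation with $\xi=0$, and $X_0=1$. Since $\beta<\beta^*$, \eqref{moment} gives $\cE(\beta\Lambda)_{t-}\E X_{t-}^2\le e^{-\delta\Lambda_{t-}}$ for some $\delta>0$. This bound is $d\Lambda$-integrable. Thus every multiple of $(X,Z)$ is a solution in $\H^2_\beta$.

\emph{Part} (ii). On $(0,T/2)$ run a point process with a $1$-clock and marks $n\ge1$ of probability $6/(\pi n)^2$, stopped at its first point. Let $J$ be the mark of that point, and $J=0$ if there is none. On $\{J=n\}$, $n\ge1$, run the building block on $(T/2,T)$ with an $n$-clock $\Lambda^n$ and $(\iota,s)=(1,L_z)$. On $\{J=0\}$ there are no further points. Let $f$ be zero on $[0,T/2]$ and equal to \eqref{linear} afterwards. Put
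\[
c_n^2=\cE(\beta^*\Lambda^n)_T/\cE(\beta\Lambda^n)_T,\qquad\xi=c_JX_T1_{\{J\ge1\}} .
\]
By \eqref{moment}, $\E[\cE^\beta_T\xi^2]\le e^\beta$, so the data are admissible.

Suppose that $(Y,M)\in\H^2_\beta$ is a solution. On $\{J=n\}\in\F_{T/2}$ all the weights are bounded. By Lemma \ref{L:H2}(i), the process $1_{\{J=n\}}\cE^{\beta^*}|Y-c_nX|^2$ is then of class (D) on $[T/2,T]$. By (H$_{\beta^*}$) and Lemma \ref{L:energy}, it vanishes there. The ratio $\cE(\beta\Lambda^n)/\cE(\beta^*\Lambda^n)$ is nonincreasing and equals $c_n^{-2}$ at $T$. Consequently
\[
\|Y_-\|^2_{L^2_\beta}\ge\sum_{n\ge1}\P(J=n)\int_{T/2}^Tc_n^2\,\frac{\cE(\beta\Lambda^n)_{t-}}{\cE(\beta^*\Lambda^n)_{t-}}\,d\Lambda^n_t\ge\sum_{n\ge1}\P(J=n)\,\Lambda^n_T=\infty,
\]
because $\P(J=n)\Lambda^n_T$ is a positive multiple of $1/n$. This is a contradiction.
\end{proof}

The last theorem concerns one equation at a time, and places no restriction on $L_ya$.

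\begin{theorem}\label{T:crit}
Let $\Delta A\le a$, and let $f$ satisfy \eqref{Lip}. The following are equivalent.
\begin{itemize}
\item[\rm(a)] There is $c\in(0,1]$ such that, for every $M\in\Ml$, a.e., for all $y,y'$,
\begin{equation}\label{inv}
\big|y-y'-\big(f(t,y,M)-f(t,y',M)\big)\Delta A_t\big|\ge c\,|y-y'| .
\end{equation}
\item[\rm(b)] $f$ is well posed in $\H^2_\beta$ for all sufficiently large $\beta$.
\item[\rm(c)] $f$ is well posed in $\H^2_\beta$ for some $\beta>0$.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). We check \eqref{gamma0} with $\gamma_0=6L_y/c^2$, using \eqref{jump}. It is clear where $\Delta A=0$. Where $L_y\Delta A\le1/2$, it follows from $(1-L_y\Delta A)^{-2}\le1+6L_y\Delta A$. Elsewhere it follows from \eqref{inv} and $c^{-2}\le\gamma_0\Delta A$. Lemma \ref{L:H2}(ii) now gives (b), and (b) trivially implies (c).

(c)$\Rightarrow$(a). We may assume $L_y>0$. Let $C$ be the Lipschitz constant of the solution map, and fix $c\in(0,1/2)$ with $2L_ycC<1$. Inequality \eqref{inv} is automatic where $L_y\Delta A\le1/2$. Suppose that it does not hold a.e. for every $M$. We shall construct two solutions whose data differ only at the first time at which it fails.

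\emph{The first bad time.} For $M\in\Ml$ and $y,y'\in\mathbb Q^d$, let $B(M,y,y')$ be the predictable subset of $\{L_y\Delta A>1/2\}$ on which \eqref{inv} fails. Let $B$ be a countable union of such sets which is an $\m$-essential union of all of them. Then $\m(B)>0$, and \eqref{inv} holds a.e. outside $B$. The sections of $B$ are finite, so its d\'ebut $\tau_0$ is a predictable time, and $\P(\tau_0\le T)>0$.

Let $\tau=\tau_0\wedge\inf\{t:A_t\ge n\}$, which is also predictable. We can choose $n$, and one of the countably many sets $B(M^0,y,y')$ forming $B$, so that the event
\[
\Gamma=\{\tau\le T,\ (\omega,\tau)\in B(M^0,y,y'),\ \Delta\langle M^0\rangle_\tau\le n\}\in\F_{\tau-}
\]
has positive probability. In particular $y\ne y'$. Note that $\cE^\beta$ is bounded on $[0,\tau]$.

\emph{Before $\tau$.} The process $A'=\int1_{[0,\tau)}dA$ is bounded by $n$, and (a) holds with $A'$ in place of $A$. By the implication already proved, the equation with integrator $A'$ and terminal value $y1_\Gamma$ has a solution $(V,N)$, with $N\in\M$ and $\E\int|V_-|^2dA'<\infty$. The variable $N_T=y1_\Gamma-V_0+\int_0^Tf(t,V_{t-},N)\,dA'_t$ is $\F_{\tau-}$-measurable. Hence $N=N_{\tau-}$ and $V=V_{\tau-}=y1_\Gamma$ on $[\tau,T]$. Define $(V',N')$ in the same way from $y'$.

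\emph{From $\tau$ on.} Let $\eta=1_\Gamma\Delta M^0_\tau\in L^2$, and set
\[
Y=V1_{[0,\tau)}+\eta\,\frac{\cE^\beta_\tau}{\cE^\beta}\,1_{[\tau,T]},\qquad M=N+\eta1_{[\tau,T]} .
\]
By \eqref{dE}, $(Y,h,M)$ is a triple, where $h=f(\cdot,V_-,N)$ before $\tau$, $h_\tau=y/\Delta A_\tau$ on $\Gamma$, $h_\tau=0$ on $\Gamma^c$, and $h=\beta Y$ after $\tau$. By \eqref{tail} and the bound $\Delta A\le a$, we have $(Y,M)\in\H^2_\beta$, $h\in L^2_\beta$ and $\E[\cE^\beta_T|Y_T|^2]<\infty$. So $(Y,M)$ is the solution for the admissible data $\xi=Y_T$, $e=h-f(\cdot,Y_-,M)$. Construct $(Y',M')$ and $e'$ from $(V',N')$ with the same $\eta$. The terminal value is the same.

\emph{Comparison.} Before $\tau$ we have $e=e'=0$. After $\tau$, and at $\tau$ on $\Gamma^c$, we have $Y_-=Y'_-$, $h=h'$ and $\|M-M'\|=0$, so $e=e'$. At $\tau$ on $\Gamma$ we have $Y_-=y$, $Y'_-=y'$ and $\|M-M^0\|=\|M'-M^0\|=0$. There the failure of \eqref{inv} gives
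\[
|e_\tau-e'_\tau|\le c|y-y'|/\Delta A_\tau\le2L_yc\,|y-y'| .
\]
With $I=|y-y'|^2\,\E[1_\Gamma\cE^\beta_\tau\Delta A_\tau]\in(0,\infty)$, we conclude that
\[
I\le\|Y_--Y'_-\|^2_{L^2_\beta}\le C^2\|e-e'\|^2_{L^2_\beta}\le(2L_ycC)^2I<I,
\]
which is absurd.
\end{proof}

\begin{remark}\label{R:bij}
By invariance of domain, (a) says that the maps $y\mapsto y-f(t,y,M)\Delta A_t$ are bijections with uniformly Lipschitz inverses. Bijectivity alone, which is the discrete-time criterion of \cite{CE10}, does not even give uniqueness.

To see this, let $0=t_0<t_1<\cdots\uparrow T$. Let $\mu$ have a point at each of $t_1,t_2,\dots$, with independent marks uniform on $\{0,1\}$, and stop it at the first mark $0$. Take $f(y)=y(1-|y|)^+$. Then $L_y=1$, $L_z=0$, and $y\mapsto y-f(y)$ is an increasing homeomorphism of $\R$. Put $y_n=2^{-1-2^n}$, so that $y_n-f(y_n)=y_{n+1}/2$. Define $Y=y_n$ on $[t_n,t_{n+1})$ if the first $n$ marks equal $1$, and $Y=0$ otherwise. This gives a nonzero solution with $\xi=0$, whose martingale jumps by $\pm y_n/2$ at the point $t_n$. It belongs to $\H^2_\beta$ for every $\beta$, since $y_n$ decays doubly exponentially.
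\end{remark}

\end{document}
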